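\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Ximin}{\Xi_{\mathrm{min}}}
\newcommand{\Omin}{\Omega_{\mathrm{min}}}
\newcommand{\HH}{\check{\mathrm{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoreme}{Th\'eor\`eme}

\title{The smallest substitution for the Robinson tiling,\\ and the topology of the full Robinson space}
\author{Claude}
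\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimal Robinson subshift is conjugate to the subshift of a primitive $2\times2$ substitution on $31$ tiles, and that no rectangular substitution, of any size, achieves this with fewer. Earlier constructions use $208$ and $56$ tiles. We then treat the space of all Robinson tilings, fault lines included. We prove that it is not substitutive, and we compute its integer \v{C}ech cohomology.

\medskip
\noindent\textbf{R\'esum\'e.}
Le sous-d\'ecalage minimal de Robinson est conjugu\'e \`a celui d'une substitution \`a $31$ tuiles, et ce nombre est optimal parmi les substitutions rectangulaires. L'espace de tous les pavages de Robinson n'est pas substitutif~; nous calculons sa cohomologie.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $\Xi$ l'espace des pavages de Robinson, et $\Ximin$ sa partie minimale. G\"ahler, Julien et Savinien ont d\'ecrit $\Ximin$ par une substitution \`a $208$ tuiles. G\"ahler, suivant une id\'ee de Taylor, a ramen\'e ce nombre \`a $56$.

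\begin{theoreme}
Le plus petit nombre de tuiles d'une substitution rectangulaire dont le sous-d\'ecalage est conjugu\'e \`a $\Ximin$ est $31$. Aucune substitution rectangulaire ne d\'ecrit $\Xi$, dont la suspension $\Omega$ v\'erifie $\HH^1(\Omega)\cong\Z^{(\N)}$ et $\HH^2(\Omega)\cong\Z[1/2]^{(\N)}\oplus\Z^{(\N)}\oplus\Z/4\Z$.
\end{theoreme}

La construction partage l'information port\'ee par chaque ligne entre les deux cellules qui la bordent. Toute substitution qui d\'ecrit $\Ximin$ d\'efinit un tel partage, et l'optimalit\'e r\'esulte d'un d\'enombrement. La cohomologie s'obtient en param\'etrant les failles par leur cisaillement, qui est un entier $2$-adique.

\section{Introduction}

Robinson's tiles~\cite{Rob71} date from 1971, and give the classical example of a two-dimensional subshift of finite type without periodic points; see Johnson and Madden~\cite{JM97} for a detailed account. We place the tiles at the points of $\Z^2$, so that the marking shared by two neighbours becomes a \emph{label} on the edge which joins them. The set of labels is
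\[
\Lab=\{+,-\}\times\{+,0,-\}.
\]
In a label $(d,s)$, the sign $d$ is the direction of the arrow ($+$ means right or up). For a simple line $s=0$. For a double line, $s$ tells on which side the second strand lies. (Drawings with every second strand on the opposite side only rename the labels.) A tile is determined by its four labels, and there are $28$ tiles.
\begin{itemize}
\item The \emph{cross} facing $(a,b)\in\{\pm\}^2$. Its horizontal edge in direction $d$ has label $(d,b)$ if $d=a$, and $(d,0)$ otherwise. Its vertical edge in direction $d$ has label $(d,a)$ if $d=b$, and $(d,0)$ otherwise.
\item The \emph{horizontal arms} with label $(d,s)$. Both horizontal edges carry this label, the upper edge has label $(-,\tau)$ and the lower edge $(+,\tau)$, where $\tau\in\{0,-d\}$. The arm is \emph{plain} if $\tau=0$.
\item The \emph{vertical arms}, obtained by exchanging the coordinates.
\end{itemize}
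The Robinson space $\Xi$ consists of the tilings in which some coset of $2\Z^2$ carries only crosses. The shift is $(\sigma^wx)_u=x_{u+w}$. We write $\Ximin$ for the unique minimal subshift of $\Xi$, and $\Omega$, $\Omin$ for the suspensions.

A \emph{substitution} of size $m\times n$, with $m,n\ge2$, is a map $\zeta$ which sends each element of a finite set $\B$ of tiles to an $m\times n$ array of such tiles. Its subshift $\Xi_\zeta$ consists of the configurations each of whose rectangular patches occurs in some $\zeta^N(b)$, $b\in\B$.

G\"ahler, Julien and Savinien~\cite{GJS12} proved that $\Ximin$ is conjugate to the subshift of a $2\times2$ substitution on $208$ tiles. With a computer they deduced that
\begin{equation}\label{eq:GJS}
\HH^0(\Omin)=\Z,\quad \HH^1(\Omin)\cong\Z[1/2]^2\oplus\Z,\quad
\HH^2(\Omin)\cong\Z[1/2]^{11}\oplus\Z^8\oplus\Z/4\Z .
\end{equation}
G\"ahler~\cite{Gah12}, starting from an overlapping substitution of J.~Taylor, confirmed~\eqref{eq:GJS} and reduced the number of tiles to $56$, the smallest count we know in the literature. A substitution for the Robinson tiles is also used in~\cite{MP21}. Conjugacy between substitutions is studied in general in~\cite{CDK14,CL24}. We determine the best possible number of tiles.

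\begin{theorem}\label{thm:31}
There is a primitive $2\times2$ substitution on $31$ tiles whose subshift is topologically conjugate to $\Ximin$. If $\zeta$ is any $m\times n$ substitution with $\Xi_\zeta$ conjugate to $\Ximin$, then $m=n$ is a power of $2$, and $\zeta$ has at least $31$ tiles.
\end{theorem}

The computations of~\cite{GJS12,Gah12} leave out the tilings of $\Xi\setminus\Ximin$. Our second result covers the whole space. We write $G^{(\N)}$ for a countably infinite direct sum of copies of $G$.

\begin{theorem}\label{thm:full}
No substitution, primitive or not, has a subshift conjugate to $\Xi$. Moreover
\[
\HH^0(\Omega)=\Z,\qquad \HH^1(\Omega)\cong\Z^{(\N)},\qquad
\HH^2(\Omega)\cong\Z[1/2]^{(\N)}\oplus\Z^{(\N)}\oplus\Z/4\Z .
\]
The restriction $\HH^*(\Omega)\to\HH^*(\Omin)$ is onto, and is an isomorphism on torsion subgroups.
\end{theorem}

The proof of Theorem~\ref{thm:31} involves no computer. That of Theorem~\ref{thm:full} takes~\eqref{eq:GJS} as an input, and is otherwise done by hand.

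Both rest on Robinson's description of the hierarchy. A $0$-supercross is a cross of the distinguished coset. An $(n+1)$-supercross is made of four $n$-supercrosses facing a central cross, separated by four lines of arms which radiate from that cross. Robinson~\cite{Rob71} proved that in every $x\in\Xi$, and for every $n$, each $0$-supercross lies in exactly one $n$-supercross.

Call \emph{cells}, or $0$-squares, the unit squares with vertices in $\Z^2$. For $n\ge1$, an \emph{$n$-square} is the square of side $2^n$ centred on an $(n-1)$-supercross. The $n$-squares tile the plane, and each is a union of four $(n-1)$-squares. Let $\Z_2$ be the ring of $2$-adic integers, with valuation $\nu$. Define $\pi(x)\in\Z_2^2$ by letting $\pi(x)\bmod 2^n$ be the position of the cell $[0,1]^2$ in its $n$-square.

For $q\ne0$ with $\nu(q)=n$, let $\varepsilon(q)=\pm$ according as $q/2^n\equiv\pm1\pmod4$. For $p\in\Z_2$, put
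\[
\ell(p,q)=(-,0),\ \ (+,\varepsilon(q)),\ \ (-,\varepsilon(q)),\ \ (+,0)
\quad\text{according as}\quad
\Big\lfloor \frac{p\bmod 2^{n+2}}{2^n}\Big\rfloor=0,1,2,3 .
\]
A region is \emph{labelled from} $z\in\Z_2^2$ if, writing $(p,q)=z+w$, the edges going right and up from $w$ have labels $\ell(p,q)$ and $\ell(q,p)$ whenever these are defined. If $p,q\neq0$, the four labels around $w$ then form a tile. It is the cross facing $(\varepsilon(p),\varepsilon(q))$ if $\nu(p)=\nu(q)$. If $\nu(p)<\nu(q)$, it is a horizontal arm with label $\ell(p,q)$, plain unless $\nu(q)=\nu(p)+1$. The remaining case is symmetric.

\begin{proposition}\label{prop:list}
The map $\pi$ is continuous. Up to translation and exchange of the coordinates, the elements of $\Xi$ are exactly the following.
\begin{itemize}
\item[(i)] The tiling labelled from $z$, where $z\in\Z_2^2$ has no coordinate in $\Z$. Here $\pi(\sigma^wx)=z+w$.
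\item[(ii)] Tilings labelled from $(\alpha,0)$ above row $0$ and from $(\beta,0)$ below it, where $\alpha-\beta\in2\Z_2$. Here $\pi(\sigma^wx)$ is $(\alpha,0)+w$ for $w_2\ge0$, and $(\beta,0)+w$ for $w_2<0$. The half-column above $(-\alpha,0)$ if $\alpha\in\Z$, and the one below $(-\beta,0)$ if $\beta\in\Z$, consist of plain vertical arms. Row $0$ consists of plain horizontal arms, with at most one exception. If there is no exception, its label is arbitrary. The exceptional tile can be:
\begin{itemize}
\item if $\alpha=\beta\in\Z$, any tile at $(-\alpha,0)$;
\item if $\alpha\ne\beta$ and $\alpha\in\Z$, either vertical arm with label $(+,0)$, at $(-\alpha,0)$;
\item if $\alpha\ne\beta$ and $\beta\in\Z$, either vertical arm with label $(-,0)$, at $(-\beta,0)$.
\end{itemize}
\end{itemize}
A tiling lies outside $\Ximin$ exactly when it is of type (ii) with $\alpha\neq\beta$.
\end{proposition}

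This puts into coordinates the analysis of~\cite{Rob71,JM97}; a proof is given in Appendix~\ref{app:list}. In particular, as is known~\cite{Gah12,DS14}, the fibre of $\pi:\Ximin\to\Z_2^2$ over $z$ has $1$, $6$ or $28$ points, according as $z$ has $0$, $1$ or $2$ coordinates in $\Z$. For a tile $t$, we denote by $x^t$ the element of $\Ximin$ with $\pi(x^t)=0$ and tile $t$ at the origin.

\section{A substitution}\label{sec:subst}

We have $\ell(2p,2q)=\ell(2p+1,2q)=\ell(p,q)$. By Proposition~\ref{prop:list}, for each $x\in\Ximin$ there is therefore a unique $\Phi x\in\Ximin$ with $\pi(\Phi x)=2\pi(x)$ and $(\Phi x)_{2w}=x_w$ for all $w$. Concretely, $\Phi$ cuts every cell into four. Both halves of an edge keep its label, and the cell $w+[0,1]^2$ receives at its centre the cross facing $((-1)^p,(-1)^q)$, where $(p,q)=\pi(x)+w$. The map $\Phi$ is continuous, $\Phi\sigma^w=\sigma^{2w}\Phi$, and
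\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\Phi^Nx=x^t,\qquad\text{where } t=x_0,
\end{equation}
because any limit point lies over $0$ and has the tile $t$ at the origin.

The tiles of our substitution are decorated cells. To save tiles, we share each label between the two cells which it separates. A \emph{splitting} is a pair $P=(P^+,P^-)$ of partitions of $\Lab$ such that no two distinct labels are equivalent in both. Given splittings $P$ and $Q$, put
\[
\gamma_{P,Q}(x)=(\pi(x)\bmod2;\ \sS,\sN,\sW,\sE).
\]
Here $\sS$ is the $P^+$-class of the bottom label of the cell $[0,1]^2$, $\sN$ the $P^-$-class of its top label, $\sW$ the $Q^+$-class of its left label, and $\sE$ the $Q^-$-class of its right label. We call $\pi(x)\bmod 2$ the \emph{parity}. Let $\B_{P,Q}=\gamma_{P,Q}(\Ximin)$.

\begin{lemma}\label{lem:split}
There is a primitive $2\times2$ substitution $\omega$ on $\B_{P,Q}$ such that $\Xi_\omega$ is conjugate to $\Ximin$.
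\end{lemma}

\begin{proof}
The map $\Gamma(x)=(\gamma_{P,Q}(\sigma^wx))_w$ is continuous and commutes with the shift. It is injective, since each label is recovered from the two adjacent cells.

When $\Phi$ cuts a cell, the subcell in position $e\in\{0,1\}^2$ has parity $e$. On its two sides which lie in the boundary of the parent, it inherits the decorations of the parent. Its other two sides are edges of the central cross, which is determined by the parity of the parent. This rule defines $\omega$, and $\omega\Gamma=\Gamma\Phi$.

So each $\omega^N(b)$ is a patch of side $2^N$ of the minimal subshift $\Gamma(\Ximin)$. For large $N$ it contains any given patch of that subshift. Hence $\omega$ is primitive and $\Xi_\omega=\Gamma(\Ximin)$.
\end{proof}

We now list the cells. Write $i_s=(-,s)$ and $o_s=(+,s)$. The pairs (right label, upper label) of the horizontal arms and of the crosses form the sets
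\begin{align*}
A&=\{(h,i_0):h\in\Lab\}\cup\{(i_s,i_+),(o_s,i_-):s=+,0,-\},\\
X&=\{(o_+,o_+),(o_-,o_0),(o_0,o_-),(o_0,o_0)\}.
\end{align*}
The vertical arms give the transpose $A^T$. The union $R=A\cup A^T\cup X$ is a symmetric relation on $\Lab$, with neighbourhoods
\begin{equation}\label{eq:R}
\begin{aligned}
R(i_0)&=\Lab, & R(i_+)&=\{i_0,i_-,i_+\}, & R(i_-)&=\Lab\setminus\{i_-\},\\
R(o_0)&=\{i_0,i_-,o_0,o_-\}, & R(o_+)&=\{i_0,i_-,o_+\}, & R(o_-)&=\{i_0,i_-,o_0\}.
\end{aligned}
\end{equation}
The formula for $\ell$ shows that the cells of parity $(0,0)$ are exactly the following.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\pi(x)\bmod4 & \text{tile at the origin} & (\text{top},\text{right}) & (\text{bottom},\text{left})\text{ ranges over}\\ \hline
(0,0)&\text{any tile}&(i_0,i_0)&R\\
(2,0)&\text{any horizontal arm}&(i_+,i_0)&A\\
(0,2)&\text{any vertical arm}&(i_0,i_+)&A^T\\
(2,2)&\text{any cross}&(i_-,i_-)&X
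\end{array}
\end{equation}

The other parities follow by reflection. Index a parity by $(\xi,\eta)=((-1)^{\pi_1},(-1)^{\pi_2})$, so that the cell lies in direction $(\xi,\eta)$ from its vertex with even coordinates. Call \emph{inner} the two sides through this vertex, and \emph{outer} the other two. Rename a horizontal label $(d,s)$ as $(\xi d,\eta s)$, and a vertical one as $(\eta d,\xi s)$. Then the last two columns of~\eqref{eq:table} list the outer and the inner pairs of labels. The inner pair is read through $(P^\eta,Q^\xi)$, and the outer pair through $(P^{-\eta},Q^{-\xi})$.

If all four partitions are discrete, we obtain $4(24+12+12+4)=208$ tiles, the number found in~\cite{GJS12}. Take instead for $P=Q$ the level sets of the following two functions.
\[
\begin{array}{c|cccccc}
&(+,0)&(+,+)&(+,-)&(-,0)&(-,+)&(-,-)\\ \hline
P^+&+&-&+&-&+&-\\
P^-&+&+&0&-&-&0
\end{array}
\]
Thus $\sS,\sW\in\{+,-\}$ and $\sN,\sE\in\{+,0,-\}$. In each parity, after renaming, the outer partitions identify $i_0$ with $i_+$, so the first three rows of~\eqref{eq:table} merge. The inner partitions identify $o_0$ with $o_-$, so the last row gives two tiles. The complete list is:
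\[
\begin{array}{c|l|l|c}
\pi\bmod 2&\text{first three rows}&\text{last row}&\text{number}\\ \hline
(0,0)&\sN\sE={-}{-},\ \ \sS\sW\text{ arbitrary}&\sN\sE=00,\ \ \sS=\sW&4+2\\
(1,0)&\sN\sW={+}{-},\ \ \sS\sE\text{ arbitrary}&\sN\sW=0{+},\ \ \sS\sE\in\{{+}0,{-}{+}\}&6+2\\
(0,1)&\sE\sS={+}{-},\ \ \sW\sN\text{ arbitrary}&\sE\sS=0{+},\ \ \sW\sN\in\{{+}0,{-}{+}\}&6+2\\
(1,1)&\sS\sW={+}{+},\ \ {+}\in\{\sN,\sE\}\text{ or }\sN=\sE&\sS\sW={-}{-},\ \ \sN=\sE\ne{+}&7+2
\end{array}
\]
There are $31$ tiles. With Lemma~\ref{lem:split}, this proves the first assertion of Theorem~\ref{thm:31}.

\section{Local derivations}

A conjugacy between subshifts and its inverse are local derivations, but their range may be arbitrarily large. We show that a large range does not help: every substitution which describes $\Ximin$ records a pair of splittings. The first step uses the fibres with $28$ points, as Donoso and Sun~\cite{DS14} did to find the automorphisms of $\Ximin$.

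\begin{lemma}\label{lem:rigid}
Let $M=\mathrm{diag}(m,n)$ with $m,n\geq 2$. Let $\Psi:\Ximin\to\Ximin$ be continuous, with $\Psi\sigma^w=\sigma^{Mw}\Psi$ for all $w$. Then $m=n=2^k$ and $\Psi=\sigma^c\Phi^k$, for some $k\ge1$ and $c\in\Z^2$.
\end{lemma}

\begin{proof}
The function $\pi\Psi-M\pi$ is continuous and invariant, so it is a constant $c\in\Z_2^2$.

We claim that $\Psi$ maps the fibre over $z$ \emph{onto} the fibre over $Mz+c$. A point $y$ of the latter is a limit of tilings $y_j$ of type~(i). As $M\Z_2^2+c$ is open, $\pi(y_j)=Mz_j+c$ for large $j$, with $z_j\to z$. Any $x_j$ over $z_j$ satisfies $\Psi x_j=y_j$. A limit point of $(x_j)$ lies over $z$ and is mapped to $y$, as claimed.

Comparing the sizes of the fibres, $Mz+c\in\Z^2$ implies $z\in\Z^2$. Let $a=\nu(m)$ and $b=\nu(n)$. The set $\Z^2\cap(M\Z_2^2+c)$ is a coset of $2^a\Z\times2^b\Z$, and it is contained in $M\Z^2+c$. So $c\in\Z^2$, $m=2^a$ and $n=2^b$. Replacing $\Psi$ by $\sigma^{-c}\Psi$, we assume $c=0$.

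Suppose $a<b$. Take $x$ over $(1,1)$ and $x'$ over $(1+2^{b-a+1},1)$. They have the same cross at the origin. By~\eqref{eq:limit}, $\Psi\Phi^Nx$ and $\Psi\Phi^Nx'$ have the same limit. But for every $N$, the edge to the right of the origin has label $\ell(1,2^{b-a})=(-,0)$ in the first tiling, and $\ell(1+2^{b-a+1},2^{b-a})=(-,+)$ in the second. This is a contradiction, and by symmetry $a=b$. Finally $\Psi$ and $\Phi^a$ agree on the dense set of tilings of type~(i), hence everywhere.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $\zeta$ be an $m\times n$ substitution on $\B$, with $\Xi_\zeta$ conjugate to $\Ximin$. Then $m=n$ is a power of $2$, and $|\B|\ge|\B_{P,Q}|$ for some splittings $P$ and $Q$.
\end{proposition}

\begin{proof}
Let $\Gamma(x)=(\gamma(\sigma^wx))_w$ be a conjugacy $\Ximin\to\Xi_\zeta$. As $\zeta$ maps $\Xi_\zeta$ into itself, Lemma~\ref{lem:rigid} gives $m=n=\lambda=2^k$ and $\Gamma^{-1}\zeta\Gamma=\sigma^c\Phi^k$. Replacing $\Gamma$ by $\Gamma\sigma^u$ adds $(\lambda-1)u$ to $c$. So we may assume that $\theta=c/(\lambda-1)$ lies in $(-1,0]^2$.

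For $h\in\Lab$, let $y^h=x^t$, where $t$ is the plain horizontal arm with label $h$. If $\theta_2=0$, declare $h$ and $h'$ equivalent in $P^+$ when $\Gamma y^h$ and $\Gamma y^{h'}$ agree on $\{w_2\ge0\}$, and in $P^-$ when they agree on $\{w_2<0\}$. This is a splitting, because $\Gamma$ is injective. If $\theta_2<0$, let $P^+$ be discrete and let $P^-$ have one class. Define $Q$ in the same way from $\theta_1$.

It suffices to show that $\gamma(x)$ determines $\gamma_{P,Q}(x)$. Since $\zeta^N\Gamma=\Gamma\sigma^{(\lambda^N-1)\theta}\Phi^{kN}$, it determines $\Gamma\Phi^{kN}x$ on
\[
W_N=(\lambda^N-1)\theta+[0,\lambda^N)^2 .
\]
The map $\Gamma^{-1}$ is a local derivation. So if $u$ is a dyadic point of the open square $U=\theta+(0,1)^2$, then $\gamma(x)$ determines the tile of $\Phi^{kN}x$ at $\lambda^Nu$, for large $N$.

As $\lambda-1$ is odd, neither coordinate of $\theta$ is $-\frac12$. So $U$ contains a point $u$ of $(\frac12+\Z)^2$. The tile at $\lambda^Nu$ is a cross, facing $(\varepsilon(2\pi_1(x)+2u_1),\varepsilon(2\pi_2(x)+2u_2))$. It determines the parity of $x$.

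Let $h$ and $h'$ be the bottom and top labels of the cell $[0,1]^2$ in $x$. Fix $j\ge2$ with $2^{-j}<1+\theta_1$, and put $u=(2^{-j},0)$ and $u'=(2^{-j},1)$. The tiles of $\Phi^jx$ at $2^ju$ and $2^ju'$ are the plain horizontal arms with labels $h$ and $h'$. By~\eqref{eq:limit},
\[
\sigma^{\lambda^Nu}\Phi^{kN}x\to y^h,\qquad \sigma^{\lambda^Nu'}\Phi^{kN}x\to y^{h'} .
\]
If $\theta_2<0$, then $u\in U$, so $\gamma(x)$ determines $h$. If $\theta_2=0$, the sets $W_N-\lambda^Nu$ exhaust $\{w_2\ge0\}$ and the sets $W_N-\lambda^Nu'$ exhaust $\{w_2<0\}$. In both cases $\gamma(x)$ determines the $P^+$-class of $h$ and the $P^-$-class of $h'$. The vertical sides are treated in the same way.
\end{proof}

\section{Counting the decorations}

Fix splittings $P$ and $Q$. Let $b_{\xi\eta}$ be the number of tiles of $\B_{P,Q}$ of parity $(\xi,\eta)$. Let $r_{\xi\eta}$ be the number of those which come from the first row of~\eqref{eq:table}, that is, the size of the image of $R$ in $P^\eta\times Q^\xi$. By Proposition~\ref{prop:reduce}, the next two lemmas complete the proof of Theorem~\ref{thm:31}.

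Let $p_\eta$ and $q_\xi$ be the numbers of classes of $P^\eta$ and $Q^\xi$. Put $p=p_++p_-$ and $q=q_++q_-$. A class of $P^\eta$ has at most $p_{-\eta}$ elements. Hence $p_+p_-\ge6$ and $p\ge5$. If $p=5$, the two partitions have class sizes $(3,3)$ and $(2,2,2)$. The same holds for $Q$.

\begin{lemma}
$\sum_{\xi,\eta} r_{\xi\eta}\ge23$.
\end{lemma}

\begin{proof}
For every non-empty $c\subset\Lab\setminus\{i_0\}$ we have
\begin{equation}\label{eq:expand}
|R(c)|\ge\min(6,|c|+2).
\end{equation}
This is clear from~\eqref{eq:R} if $i_-\in c$. Otherwise $R(c)$ contains $i_0$, $i_-$, and the image of $c$ under the transposition of $o_0$ and $o_-$. Since $R(i_0)=\Lab$,
\begin{equation}\label{eq:r}
r_{\xi\eta}=p_\eta+\sum_{c\in Q^\xi,\ i_0\notin c}\#\{\text{classes of $P^\eta$ which meet }R(c)\}\ \ge\ p_\eta+q_\xi-1 .
\end{equation}
The lower bounds add up to $2(p+q)-4$, which is enough if $p+q\ge14$. By symmetry assume $p\le q$. The cases $p=6$, $q\in\{6,7\}$, and $p=5$ remain.

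\emph{Case $p=6$.} The inequality~\eqref{eq:r} is strict whenever $p_{-\eta},q_{-\xi}\le5$ and $p_{-\eta}+q_{-\xi}\le7$. Indeed, the complement $c'$ of the $Q^\xi$-class of $i_0$ has at least $6-q_{-\xi}$ elements. By~\eqref{eq:expand}, $|R(c')|>p_{-\eta}$, so $R(c')$ is not contained in the $P^\eta$-class of $i_0$. Thus some $R(c)$ in~\eqref{eq:r} meets two classes.

If $q=7$, this applies to a parity with $p_{-\eta},q_{-\xi}\le3$, and the sum is at least $22+1$. If $q=6$, all $p_\eta$ and $q_\xi$ lie in $\{2,3,4\}$, and it applies to at least three parities. The sum is at least $20+3$.

\emph{Case $p=5$.} According as $|c|$ is $1$, $2$, or at least $3$, the set $R(c)$ has at least $3$, $4$, $5$ elements. It then meets at least $1$, $2$, $2$ classes of the partition of type $(3,3)$, and at least $2$, $2$, $3$ classes of the partition of type $(2,2,2)$. So~\eqref{eq:r} gives
\[
r_{\xi+}+r_{\xi-}\ge3q_\xi+2+k_\xi,\qquad k_\xi=\max(n_2-1,0)+\max(n_3-1,0),
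\]
where $n_j$ is the number of classes of $Q^\xi$ with at least $j$ elements. The total is at least $3q+4+k_++k_-$, which is enough if $q\ge7$. If $q=6$, one of the $Q^\xi$ has two classes of size at most $4$, or three classes of size at most $3$. For it $n_2\ge2$, and the total is at least $23$. If $q=5$, then $k_+=k_-=2$, and the total is again at least $23$.
\end{proof}

\begin{lemma}
$\sum_{\xi,\eta}(b_{\xi\eta}-r_{\xi\eta})\ge8$.
\end{lemma}

\begin{proof}
Say that a partition is \emph{blind to $d$} if it puts the three labels of direction $d$ (before renaming) in one class. The other partition of the splitting then separates these three labels. In parity $(\xi,\eta)$, the horizontal and vertical labels which occur in $X$ have directions $\xi$ and $\eta$. The outer labels have directions $-\xi$ and $-\eta$.

Suppose first that, for some $(\xi,\eta)$, the partition $P^\eta$ is blind to $\xi$ and $Q^\xi$ is blind to $\eta$. Consider the parity $(-\xi,\eta)$. Its outer partition $P^{-\eta}$ separates $i_0,i_+,i_-$, so rows $1$, $2$ and $4$ of~\eqref{eq:table} give disjoint sets of tiles. Its inner partition $Q^{-\xi}$ separates $o_0,o_+,o_-$, so row $4$ gives at least three tiles. Hence $b-r\ge1+3$ in this parity. The same holds in the parity $(\xi,-\eta)$, and we are done.

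Suppose now that there is no such pair. We show that $b_{\xi\eta}-r_{\xi\eta}\ge2$ for every $(\xi,\eta)$. Both projections of $X$ are $\{o_0,o_+,o_-\}$, so row $4$ gives at least two tiles. By the hypothesis at $(-\xi,-\eta)$, one of the outer partitions, say $P^{-\eta}$, does not put $i_0,i_+,i_-$ in one class. If it separates $i_-$ from $i_0$, the tiles of row $4$ are not in row $1$. If not, it separates $i_+$ from $i_0$, so the tiles of row $2$ are not in row $1$. There are at least $p_\eta$ of these, and $p_\eta\ge2$ because $P^\eta$ must separate $i_-$ from $i_0$.
\end{proof}

The lower bound concerns rectangular substitutions. We make no claim about the non-rectangular supports allowed in~\cite{CL24}.

\section{Applications to the full Robinson space}\label{sec:full}

Define the \emph{shear} across row $0$ by
\[
\delta(x)=\pi_1(x)-\pi_1(\sigma^{(0,-1)}x)\in2\Z_2 .
\]
It is continuous and invariant under horizontal shifts, and equals $\alpha-\beta$ for a tiling of type~(ii). A prime will denote the object obtained by exchanging the coordinates. A tiling is in $\Ximin$ exactly when $\delta$ and $\delta'$ vanish on its orbit.

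\paragraph*{There is no substitution.}
Suppose that $\Xi$ is conjugate to $\Xi_\zeta$. Then $\zeta$ induces a continuous map $\Psi:\Xi\to\Xi$ with $\Psi\sigma^w=\sigma^{Mw}\Psi$. By compactness, the translates of $\Psi(\Xi)$ cover $\Xi$. The finitely many translates of $\Psi(\Ximin)$ form a minimal set, so $\Psi(\Ximin)\subset\Ximin$. By Lemma~\ref{lem:rigid}, $M$ is multiplication by an even number $\lambda$, and $\pi\Psi-\lambda\pi$ is constant on $\Ximin$. Put
\[
J(x)=\lim_{j\to\infty}\big(\pi(\sigma^{(j,j)}x)-\pi(\sigma^{(-j,-j)}x)-(2j,2j)\big).
\]
By Proposition~\ref{prop:list}, $J$ is shift invariant, takes its values in $2\Z_2^2$, and takes the value $(2,0)$. All limit points of $\sigma^{\pm(j,j)}x$ lie in $\Ximin$. Hence $J(\Psi x)=\lambda J(x)\in4\Z_2^2$ for all $x$, a contradiction.

\paragraph*{The contribution of the faults.}
For the effect of fault lines on the cohomology of other tiling spaces, see~\cite{FS07}. We use the standard natural isomorphism $\HH^*(\Omega)\cong H^*(\Z^2,C(\Xi,\Z))$, valid for any subshift (see~\cite{FHK02}). A $1$-cocycle assigns a locally determined integer to each step between adjacent cells, with sum zero around every vertex. The group $\HH^2(\Omega)$ is the quotient of $C(\Xi,\Z)$ by the subgroup generated by the functions $\varphi-\varphi\circ\sigma^w$. We write $[\varphi]$ for the class of $\varphi$.

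Let $K^j=H^j(\Z^2,C_c(\Xi\setminus\Ximin,\Z))$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to K^j\to\HH^j(\Omega)\to\HH^j(\Omin)\to K^{j+1}\to\cdots
\end{equation}
Let $\C$ be the group of locally constant functions $2\Z_2\to\Z$ which vanish at $0$. It is free abelian of countably infinite rank. For $c\in\C$, let $\iota(c)\in K^2$ be the class of the function which equals $c(\delta(x))$ if $x_0$ is the plain vertical arm with label $(-,0)$, and $0$ otherwise. Let $h(x)$ be the label of the edge to the right of the origin.

\begin{lemma}\label{lem:K}
We have $K^0=0$ and $K^1\cong\C^6$, and there is an exact sequence
\[
0\to\C^2\xrightarrow{\ (\iota,\iota')\ }K^2\to\C[1/2]^{12}\to0 .
\]
If the plain arm in the definition of $\iota(c)$ is replaced by the other arm with label $(-,0)$, the resulting class is zero.
\end{lemma}

\begin{proof}
The set $\Xi\setminus\Ximin$ is the disjoint union of the vertical translates of the open set $Y=\{\delta\ne0\}$ and the horizontal translates of $Y'$. By Shapiro's lemma, $Y$ contributes nothing to $K^0$. It contributes the invariants of the horizontal shift on $C_c(Y,\Z)$ to $K^1$, and the coinvariants to $K^2$. The contribution of $Y'$ is symmetric.

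Put $\Delta=2\Z_2\setminus\{0\}$. The tilings of $Y$ without exceptional tile form a closed set, identified with $\Lab\times\Delta\times\Z_2$ by $(h,\delta,\alpha)$. The shift adds $1$ to $\alpha$. For this set the invariants are $\C^6$, and integration in $\alpha$ identifies the coinvariants with $\C[1/2]^6$. The complement consists of four copies of $\Delta\times\Z$, one for each exceptional arm. It has no invariants, and has coinvariants $\C^4$. We get an exact sequence
\[
0\to\text{invariants}\to\C^6\xrightarrow{\ \partial\ }\C^4\to\text{coinvariants}\to\C[1/2]^6\to0 .
\]
To compute $\partial$, lift $(f_h)_{h\in\Lab}$ to the function $f_{h(x)}(\delta(x))$. Across an exceptional arm with parameter $\tau$, it jumps by $f_{(-,\tau)}-f_{(+,\tau)}$. The two arms with label $(+,0)$ have $\tau=0,-$, and the two with label $(-,0)$ have $\tau=0,+$. So the kernel of $\partial$ is $\C^3$, and its image consists of the quadruples whose two entries with $\tau=0$ are equal. All the assertions follow.
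\end{proof}

\paragraph*{The torsion.}
The group $K^2$ is torsion-free. By~\eqref{eq:les} and~\eqref{eq:GJS}, the torsion subgroup of $\HH^2(\Omega)$ therefore injects into $\Z/4\Z$. We exhibit an element of order $4$. Put
\[
F_k=[\one_{\pi\equiv0\bmod2^k}],\qquad\text{so that } F_k=4F_{k+1}.
\]
Let $V(a,b)$ be the class of the indicator of the cross facing $(a,b)$, and $U_\tau$ that of the vertical arms with parameter $\tau$. The tiles with a given right label have the same class as the tiles with that left label. The horizontal arms cancel from these relations, which leaves
\[
V(+,\tau)=U_\tau=V(-,\tau)\quad(\tau=\pm),\qquad U_0=V(-,+)+V(-,-).
\]
With the transposed relations, all four crosses have the same class $V$, and the vertical arms and the horizontal arms each have total class $4V$. Thus $F_0=12V$, and
\[
T=3V-F_1\qquad\text{satisfies}\qquad 4T=0 .
\]

Give each tile a weight $m(t)\in\Z/4\Z$. It is $1$ for crosses and for arms whose label has $s=0$, it is $-1$ for plain arms with $s\ne0$, and it is $0$ for the other arms. For the right labels $(+,\pm)$, $(+,0)$, $(-,\pm)$, $(-,0)$, the total weight of the tiles with that label is respectively
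\[
1-1,\qquad 2+2,\qquad -1+1,\qquad 2+2(1-1-1).
\]
All these vanish modulo $4$, and by symmetry the same holds on the other three sides. For $\varphi\in C(\Xi,\Z)$, put
\[
\mu(\varphi)=\sum_{w\in\Z^2}\ \sum_t m(t)\,\varphi(\sigma^wx^t).
\]
Far from the origin, a patch of $x^t$ of given size depends on at most one label of $t$. So the inner sum vanishes for all but finitely many $w$, and $\mu$ defines a homomorphism $\HH^2(\Omega)\to\Z/4\Z$. The tilings $x^t$ have the same value of $\pi$, and the same crosses away from the origin. Hence $\mu(F_1)=0$, $\mu(V)=1$ and $\mu(T)=3$. So $T$ has order $4$, which proves the assertion of Theorem~\ref{thm:full} on torsion.

It remains to solve the extension problems in~\eqref{eq:les}. This is done in Appendices~\ref{app:H1} and~\ref{app:H2}.

\appendix
\section{Complements to the article}

\subsection{The list of all Robinson tilings}\label{app:list}

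We prove Proposition~\ref{prop:list}. Two crosses cannot be adjacent, and no tile receives four arrows, so the distinguished coset is unique. The four sets of tilings with a given coset are closed and disjoint, hence open. Supercrosses are then located by following the directions in which crosses face. So $\pi$ is continuous.

The central cross of an $(n+1)$-square faces the centre of the $(n+2)$-square containing it, and its labels run along the two midlines up to the boundary. This is the rule expressed by $\ell$. Thus, off its boundary, an increasing union of $n$-squares is labelled from the element of $\Z_2^2$ given by $\pi$. Such a union is a plane, a half-plane or a quadrant, and these unions tile the plane. If there is only one, we are in case~(i).

Otherwise their boundaries contain a whole line. This is clear if one of them is a half-plane, and four quadrants without such a line would overlap or leave a bounded hole. Take this line as row $0$. Each side of it is a half-plane or a pair of quadrants, and the two sides are labelled from some $(\alpha,0)$ and $(\beta,0)$. The distinguished coset forces $\alpha\equiv\beta\pmod2$.

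A site in one of the half-columns receives simple arrows from the left and from the right, so it carries a plain vertical arm. The site $(i,0)$ has upper label $(-,0)$ unless $i=-\alpha$, and lower label $(+,0)$ unless $i=-\beta$. If both labels are forced, it carries a plain horizontal arm. If only the lower one is forced, it can also carry a vertical arm with label $(+,0)$, and symmetrically. If neither is forced, it can carry any tile. Finally, row $0$ cannot contain two vertical arms, since the horizontal arms between them would have to point both ways. Conversely, every configuration in the list has a tile at each site and a coset of crosses, so it belongs to $\Xi$.

Every patch of a tiling of type~(i) lies in a supercross, and so occurs in every element of $\Xi$. Hence $\Ximin$ is the closure of the set of tilings of type~(i), as in~\cite{GJS12}. By continuity, $\pi(\sigma^wx)=\pi(x)+w$ on $\Ximin$, which excludes $\alpha\ne\beta$. Each tile $t$ is the tile at the origin of a tiling of type~(i), labelled from some $z$. The tilings labelled from $2^Nz$ converge to the tiling of type~(ii) with $\alpha=\beta=0$ and tile $t$ at the origin. The other tilings with $\alpha=\beta$ are limits of horizontal translates of these. \qed

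\subsection{Cohomology in degrees zero and one}\label{app:H1}

Since $K^0=0$, the sequence~\eqref{eq:les} gives $\HH^0(\Omega)=\Z$, and $K^1$ injects into $\HH^1(\Omega)$. Both extension problems involve the group
\[
\E=\{(f,u):\ f,u:2\Z_2\to\Z[1/2]\text{ locally constant},\ \ u(\delta)-\delta f(\delta)\in\Z_2\text{ for all }\delta\}.
\]
For a single irrational $\delta$, the condition $u-\delta f\in\Z_2$ defines a classical indecomposable group of rank two, going back to Pontryagin. Letting $\delta$ vary makes the group free.

\begin{lemma}\label{lem:E}
The group $\E$ is free abelian.
\end{lemma}

\begin{proof}
By Pontryagin's criterion~\cite[Theorem~19.1]{Fuc70}, a countable torsion-free abelian group is free if all its subgroups of finite rank are free. The elements of a finite rank subgroup of $\E$ are constant on the cosets of $2^N\Z_2$, for one $N\geq1$. Comparing $\delta$ and $\delta+2^N$ shows that $2^Nf$ takes its values in $\Z_2\cap\Z[1/2]=\Z$. Then so does $2^Nu$. The subgroup is thus finitely generated.
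\end{proof}

Let $dx$ and $dy$ be the cocycles which count horizontal and vertical steps. Let $\kappa$ assign to a step up or to the right the component $s\in\{1,0,-1\}$ of the label which it crosses. This is a cocycle: at a cross facing $(a,b)$, the value of $s$ increases by $ab$ both from left to right and from bottom to top, and at an arm it does not change.

In a tiling $x^t$, the sum of $\kappa$ from the cell $(0,0)$ to a cell $(p,q)\in\N^2$ is the number of $n$ such that both $p$ and $q$ lie in $[2^n,3\cdot2^n)$ modulo $2^{n+2}$. Indeed, by the definition of $\ell$, the two functions have the same increments. This number is $O(\log(2+p+q))$, and is unbounded along $p=q=(4^N-1)/3$. Coboundaries have bounded sums, so $dx$, $dy$ and $\kappa$ are independent in $\HH^1(\Omin)$.

That group has rank $3$. So the connecting map $\HH^1(\Omin)\to K^2$ has torsion image, and vanishes. Hence the restriction $\HH^*(\Omega)\to\HH^*(\Omin)$ is onto, with kernel $K^*$. In particular $\HH^1(\Omega)$ is countable, torsion-free and of infinite rank, and it embeds in
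\[
\HH^1(\Omega)\otimes\Q=\Q\,dx\oplus\Q\,dy\oplus\Q\,\kappa\oplus(\C\otimes\Q)^6 .
\]
We let the first three copies of $\C$ correspond to $Y$, and the last three to $Y'$.

Let $\{\cdot\}:\Q_2\to\Z[1/2]\cap[0,1)$ be the $2$-adic fractional part, and let $r\in\Z[1/2]$. Let $j_r$ be the rational cocycle which is $\{r\delta\}$ on an upward step across a row with shear $\delta$, and $0$ on horizontal steps. The coordinate $\pi_1$ increases by $1$ on a step to the right, and by $\delta$ on an upward step. Therefore $r\,dx+j_r$ minus the coboundary of $\{r\pi_1\}$ is an integer cocycle $c_r$. Its rational class is
\[
r\,dx+(\{r\delta\},\{r\delta\},\{r\delta\},0,0,0).
\]
The restrictions of the $c_r$ and $c'_r$ form a copy of $\Z[1/2]^2$ in $\HH^1(\Omin)$. By~\eqref{eq:GJS}, these classes, together with $\kappa$ and $K^1$, generate a subgroup of finite index in $\HH^1(\Omega)$.

An element $r\,dx+r'dy+n\kappa+(u_1,\dots,u_6)$ of this subgroup has $n\in\Z$, $(r,u_i)\in\E$ for $i\le3$, and $(r',u_i)\in\E$ for $i>3$. So the subgroup embeds in $\Z\oplus\E^6$, and is free by Lemma~\ref{lem:E}. Multiplication by the index embeds $\HH^1(\Omega)$ in it. Hence $\HH^1(\Omega)\cong\Z^{(\N)}$.

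\subsection{Cohomology in degree two}\label{app:H2}

Put $H=\HH^2(\Omega)$ and $G=\HH^2(\Omin)$, so that $0\to K^2\to H\to G\to0$ is exact. A group $D$ is \emph{$2$-divisible} if $2D=D$.

\begin{lemma}\label{lem:div}
A $2$-divisible subgroup $D$ of $H$ is a free $\Z[1/2]$-module, and it meets $\iota(\C)\oplus\iota'(\C)$ trivially.
\end{lemma}

\begin{proof}
By~\eqref{eq:GJS}, the image of $D$ in $G$ lies in $\Z[1/2]^{11}$. As $K^2$ is torsion-free, so is $D$, which is therefore a $\Z[1/2]$-module. The maps $D\to\Z[1/2]^{11}$ and $D\cap K^2\to\C[1/2]^{12}$ are then $\Z[1/2]$-linear. The kernel of the second is a $\Z[1/2]$-module inside the free group $\C^2$, so it is zero. Both images are submodules of free modules over a principal ideal domain. So they are free, and so is $D$.
\end{proof}

\paragraph*{Edge classes.}
For $k\ge1$, a set $\Lambda\subset\Lab$ and a locally constant $g:2\Z_2\to\Z$, put
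\[
e_k(\Lambda,g)=\big[\one_{\pi\equiv0\bmod2^k}\cdot\one_\Lambda(h)\cdot g(\delta)\big]\in H .
\]
Let $\chi_k\in\C$ be the indicator of $0<(\delta\bmod2^{k+1})\le2^k$. We claim that
\begin{equation}\label{eq:rel}
e_k(\Lambda,g)-2e_{k+1}(\Lambda,g)\ \in\ \big(\one_\Lambda(-,0)-\one_\Lambda(+,0)\big)\,\iota(g\chi_k)+\Z F_{k+2}.
\end{equation}
To see this, sort the $k$-squares by their position in the $(k+1)$-squares. For the two upper positions, $\delta=0$ and $h$ is determined by $\pi\bmod2^{k+2}$. They contribute a multiple of $F_{k+2}$. The two lower positions contribute $2e_{k+1}(\Lambda,g)$, plus the changes of $g\one_\Lambda$ at the sites $0<i\le2^k$ of the bottom side of the $(k+1)$-square.

These sites receive an arrow from above. If $\delta=0$, they also receive one from below, so the label does not change. If $\delta\ne0$, the label changes only at an exceptional arm with label $(-,0)$, where it passes from $(+,\tau)$ to $(-,\tau)$. Every such arm sits at position $i\equiv\delta\pmod{2^{k+1}}$, so it counts exactly when $\chi_k(\delta)=1$. By Lemma~\ref{lem:K}, the arm with $\tau=+$ contributes zero. This proves~\eqref{eq:rel}.

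To detect these classes, let $y(h,\alpha,\beta)$ be the tiling of type~(ii) whose row $0$ consists of plain arms with label $h$. For $h_1,h_2\in\Lab$ and $\delta\in2\Z_2$, put
\[
\rho_{h_1,h_2}(\varphi)(\delta)=\sum_{j\in\Z}\int_{\Z_2}\Big(\varphi\big(\sigma^{(0,j)}y(h_1,\alpha,\alpha-\delta)\big)-\varphi\big(\sigma^{(0,j)}y(h_2,\alpha,\alpha-\delta)\big)\Big)\,d\alpha .
\]
The two tilings differ only in the horizontal labels of row $0$. So the sum is finite, and depends only on $[\varphi]$. It vanishes on the classes $F_k$, $\iota(c)$, $\iota'(c)$ and $e'_k(\Lambda,g)$, while
\begin{equation}\label{eq:rho}
\rho_{h_1,h_2}\big(e_k(\Lambda,g)\big)=2^{-k}\big(\one_\Lambda(h_1)-\one_\Lambda(h_2)\big)\,g .
\end{equation}
Its value at $\delta=0$ factors through $G$.

\paragraph*{A subgroup with finitely generated quotient.}
Let $H_0$ be generated by all the $F_k$, $e_k(\Lambda,g)$, $\iota(c)$ and their transposes. For $g\in\C$, the classes $e_k(\{h\},g)$ and $e'_k(\{h\},g)$ lie in $K^2$, and their images generate $\C[1/2]^{12}$. So $K^2\subset H_0$.

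By~\eqref{eq:rel}, the image of $H_0$ in $G$ is $2$-divisible. It has rank at least $11$. Indeed, fix a label $h_0$. By~\eqref{eq:rho} and its transpose at $\delta=0$, the ten classes $e_1(\{h\},1)$, $e'_1(\{h\},1)$ with $h\ne h_0$ are independent in $G$ modulo $F_1$. The class $F_1$ has infinite order, since it has positive integral for an invariant probability measure on $\Ximin$. By~\eqref{eq:GJS}, the image of $H_0$ therefore has finite index in $\Z[1/2]^{11}$. Hence $H/H_0$ is finitely generated.

\paragraph*{The divisible part.}
Let $D_0\subset H_0$ be generated by the $F_k$, and by the $e_k(\Lambda,g)$ and $e'_k(\Lambda,g)$ for which $\Lambda$ contains both or neither of $(+,0)$ and $(-,0)$. It is $2$-divisible by~\eqref{eq:rel}, and has infinite rank by~\eqref{eq:rho}. We show that $H_0/D_0$ is free.

Write $e_k(g)=e_k(\{(+,0)\},g)$. Modulo $D_0$, relation~\eqref{eq:rel} reads
\[
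e_k(g)=e_{k+1}(2g)-\iota(g\chi_k).
\]
So every element of $H_0/D_0$ can be written, for all large $k$, as $e_k(g)+\iota(c)+e'_k(g')+\iota'(c')$. For given $k$ this expression is unique. Indeed, suppose that it lies in $D_0$. The map $\rho_{(+,0),(-,0)}$ and its transpose vanish on $D_0$, so $g=g'=0$. Then $c=c'=0$ by Lemma~\ref{lem:div}.

Let $u_k(\delta)=\{-\delta/2^k\}$. Considering the cases $\chi_k=0$ and $\chi_k=1$ gives $u_k=2u_{k+1}-\chi_k$. Therefore the assignment
\[
e_k(g)+\iota(c)\longmapsto\big(2^{-k}g,\ -c-gu_k\big)\in\E
\]
does not depend on $k$. With its transpose, it embeds $H_0/D_0$ in $\E^2$. So $H_0/D_0$ is free by Lemma~\ref{lem:E}. It has infinite rank, as it contains $\C$.

\paragraph*{Conclusion.}
The group $H/D_0$ is the sum of this free group and a finitely generated subgroup. Their intersection lies in a finitely generated direct summand of the free group. Hence $H/D_0$ is the direct sum of $\Z^{(\N)}$ and a finite group.

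Let $D\subset H$ be the preimage of the odd part of that finite group. Then $D$ is $2$-divisible, countable and of infinite rank, so $D\cong\Z[1/2]^{(\N)}$ by Lemma~\ref{lem:div}. The quotient $H/D$ is the direct sum of $\Z^{(\N)}$ and a finite $2$-group. Since $\mathrm{Ext}(\Z/2^j\Z,D)=D/2^jD=0$, the extension splits. The finite $2$-group is then the torsion subgroup of $H$, which is $\Z/4\Z$ by Section~\ref{sec:full}. This completes the proof of Theorem~\ref{thm:full}. \qed

\end{document}
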